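\documentclass[pra,eqsecnum,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\newcommand{\sch}{Schr\"odinger }
\newcommand{\dg}{^\dagger}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\an}[1]{\langle{#1}\rangle}
\newcommand{\erf}[1]{Eq.~(\ref{#1})}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cO}{{\cal O}}

\title{The limits of a measurement interpretation for non-Markovian
stochastic \sch equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markovian stochastic \sch equations describe systems under continuous
measurement. For non-Markovian equations, such as that for the position
unraveling, it has been argued that only a hidden variable theory gives a
continuous-in-time interpretation. In this paper we prove, for
finite-dimensional systems, that no measurement process reproduces even the
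two-time statistics of the nonlinear position, coherent or quadrature
unraveling, unless the equation is an ordinary \sch equation with classical
noise. We also determine when any monitoring of the bath can keep the system
pure without changing its reduced state. For a continuous bath correlation
function and a bounded mean photon number, this is possible if and only if the
reduced dynamics is that of classical noise. For dissipative baths the impurity
can fall no faster than the inverse of the photon number, and we show that this
scaling is attained for a two level atom.
\end{abstract}

\maketitle

\section{Introduction}

Few quantum systems are isolated, and in quantum optics the surroundings of a
system are normally modelled as a bath of harmonic oscillators \cite{Car93}. If
the bath is ignored, the system is described by the reduced state
\begin{equation}
\rho_{\rm red}(t)=\Tr_{\rm bath}[\ket{\Psi(t)}\bra{\Psi(t)}]
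\equiv\cE_t[\rho_{\rm red}(0)].
\end{equation}
A stochastic \sch equation (SSE), or unraveling, replaces this by a random pure
state whose ensemble average is
\begin{equation}
\rho_{\rm red}(t)=E[\ket{\psi(t)}\bra{\psi(t)}].
\end{equation}
For a Markovian bath $\ket{\psi(t)}$ has an operational meaning. It is the state
conditioned on a continuous measurement of the bath, and this measurement leaves
$\rho_{\rm red}(t)$ unaltered \cite{Car93,WisMil10}.

For non-Markovian baths the coherent \cite{DioGisStr98}, quadrature
\cite{GamWis02} and position \cite{GamWis03a} unravelings are now known to be
members of one Gaussian family \cite{DioFer14,Meg18}. When they introduced the
position unraveling, Gambetta and Wiseman \cite{GamWis03a} showed that its
solution at any one time is a conditioned state, and that the whole trajectory is
the conditional state of a de Broglie-Bohm theory (see also
Refs.~\cite{GamWis03b,TilWis21}). They concluded that only the latter reading is
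continuous in time. Their reason was that the particular measurement which
defines the unraveling disturbs the bath. A different scheme, due to Di\'osi
\cite{Dio08}, was later shown to fail as well \cite{WisGam08}.

As Kr\"onke and Strunz \cite{KroStr12} pointed out, such arguments do not exclude
other schemes, adaptive ones for example. They derived a necessary criterion for
the coherent unraveling, assuming that its functional derivative can be replaced
by an operator at most linear in the noise. They showed in examples that the
linear SSE fails this criterion, and left its application to the nonlinear SSE
open. In the other direction, Megier, Strunz and Luoma \cite{Meg20} found a
sufficient condition under which a Gaussian unraveling with Hermitian coupling
does have a measurement interpretation (see also Ref.~\cite{Bar10}). For
arbitrary unravelings, B\"acker, Beyer and Strunz \cite{Bac24} gave a witness of
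quantum memory which excludes pure measured trajectories. It needs a revival of
entanglement, so it is silent when the reduced dynamics is divisible into
completely positive steps. In that case a measurement scheme is usually said to
exist \cite{SetPii26}, although it need not be a measurement of the actual bath.

This paper has two aims. The first is to decide the question for the nonlinear
SSE. In Sec.~\ref{sec:limits} we show that a measured trajectory must be rough
unless it is unitary. In Sec.~\ref{sec:hidden} we use this to obtain a necessary
and sufficient condition for the position, coherent and quadrature SSEs to be
measured trajectories. No ansatz is needed and no restriction is placed on the
apparatus. The second aim is to go beyond Gaussian unravelings. In
Sec.~\ref{sec:limits} we also derive an inequality relating the purity, the
disturbance and the photon number in any monitoring of the bath, and from it an
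exact criterion for pure trajectories to exist. Section~\ref{sec:simple} applies
this to standard models and shows that the scaling in the inequality is optimal.

\section{General dynamics of the system and bath}
\label{sec:general}

In this section we fix the model, which is that of Ref.~\cite{GamWis03a}, and
collect some elementary estimates. The system has finite dimension $D\geq2$, we
set $\hbar=1$, and we work on a finite interval $[0,T]$. In the interaction frame
\begin{equation}\label{sch}
\partial_t\ket{\Psi}=[-iH(t)+LA\dg(t)-L\dg A(t)]\ket{\Psi},\qquad
A(t)=\sum_{k=1}^K f_k(t)a_k .
\end{equation}
Here $H(t)$ is a continuous system Hamiltonian, $L$ is a system operator, and the
bath modes $a_k$ start in the vacuum. In Ref.~\cite{GamWis03a},
$f_k(t)=g_ke^{-i\Omega_kt}$, with couplings $g_k$ and detunings $\Omega_k$. We
allow any $f_k$, and also $K=\infty$, provided that the correlation function
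\begin{equation}
\alpha(t-s)=\sum_kf_k(t)f_k^*(s)
\end{equation}
is continuous, with $0<\alpha(0)\equiv G^2<\infty$. This admits every integrable
spectrum, including a Lorentzian of any width, but it excludes white noise.

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator (or
vector), trace and Hilbert-Schmidt norms, and $\Pi_\psi=\ket\psi\bra\psi$. If
$\ket\Psi$ has mean photon number $N=\sum_k\an{a_k\dg a_k}$, then
\begin{equation}\label{Abound}
\|A\Psi\|\leq G\sqrt N,\qquad \|A\dg\Psi\|\leq G\sqrt{N+1}.
\end{equation}
Under \erf{sch} we have $\dot N=2{\rm Re}\an{L\dg A}\leq2G\|L\|\sqrt N$, so that
\begin{equation}\label{growth}
\sqrt{N(t)}\leq\sqrt{N(s)}+G\|L\|(t-s),\qquad t\geq s.
\end{equation}
The $j$th term $\ket{\Psi_j(t)}$ of the Dyson series for \erf{sch} contains at
most $j$ photons. Hence \erf{Abound} also gives
\begin{equation}\label{dyson}
\|\Psi_j(t)\|\leq (Ct)^j/\sqrt{j!},\qquad C=\sup_t\|H(t)\|+2G\|L\|.
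\end{equation}

By \emph{classical noise} we mean that $A(t)$ is replaced by a random complex
function $u(t)$ with $E\int_0^T|u|^2dt<\infty$, whose statistics do not depend on
the system state. The resulting dynamics is
\begin{equation}\label{classical}
\cC_t[\rho]=E[U(t)\rho U\dg(t)],\qquad
\dot U=(-iH+Lu^*-L\dg u)U,\qquad U(0)=1.
\end{equation}
The noise need not be Gaussian or stationary.

\section{Deriving the limits on a measured trajectory}
\label{sec:limits}

To exclude an orthodox interpretation we need properties which every measured
trajectory has, whatever the apparatus. In this section we derive two of them.

\subsection{Quantum Measurement Theory}

A \emph{measurement process} assigns a completely positive map $\cO_r$ on the
system to each record $r$ which may have been obtained by time $t$. If the system
starts in $\ket\psi$, the probability of the record and the conditioned state are
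\begin{equation}
P(r|\psi)=\Tr\,\cO_r[\Pi_\psi],\qquad \rho(t)=\cO_r[\Pi_\psi]/P(r|\psi).
\end{equation}
Apart from normalization we require only causality, which means that summing
$P(r'|\psi)$ over all continuations $r'$ of $r$ gives $P(r|\psi)$. This is the
compatibility condition of Ref.~\cite{KroStr12}. It allows adaptive measurements,
quantum memories, feedback, and direct action on the system. For continuous
records, sums are to be read as integrals and $\cO_r$ as a density.

As in homodyne detection, one apparatus must serve for all initial states.
Without this requirement any trajectory could be staged simply by driving the
system.

The average evolution is $\tilde\cE_t=\sum_r\cO_r$. We define the
\emph{impurity} at time $t$, and the \emph{roughness} on a grid
$0=t_0<t_1<\dots<t_n=t$, by
\begin{equation}\label{defs}
\epsilon(t)=\int d\psi\,E[1-\Tr\,\rho(t)^2],\qquad
R=\sum_{j=0}^{n-1}\int d\psi\,E[1-\Tr\,\rho(t_j)\rho(t_{j+1})].
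\end{equation}
Here $d\psi$ is the uniform probability measure on initial states, $E$ is the
average over records, and $\rho(t_0)=\Pi_\psi$.

\subsection{Linear Quantum Measurement Theory}

It is convenient to refer all initial states to one ostensible distribution
\cite{Wis96}. We choose $\Lambda(r)=\Tr\,\cO_r[1/D]$, which is the true
distribution for a maximally mixed system, and denote its average by $\bar E$.
As a purely mathematical device we also introduce a copy of the system, labelled
c, and the state $\ket\Phi=\sum_i\ket i\ket i_{\rm c}/\sqrt D$. Each record then
has a normalized Choi state \cite{Cho75}
\begin{equation}
J=(\cO_r\otimes{\cal I})[\Pi_\Phi]/\Lambda(r).
\end{equation}
The unnormalized conditioned state and its trace are
\begin{equation}\label{omega}
\omega=\cO_r[\Pi_\psi]/\Lambda(r)=D\,\Tr_{\rm c}[(1\otimes\Pi_\psi^T)J],
\qquad p=\Tr\,\omega\leq D,
\end{equation}
so that $P(r|\psi)=\Lambda(r)p$. Note that $p>0$ for almost all $\psi$. The
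marginal $J_{\rm c}=\Tr_{\rm sys}J$ satisfies $p=D\,\Tr[\Pi_\psi^TJ_{\rm c}]$.
Causality therefore says that $J_{\rm c}$ is a martingale under $\bar E$.

We measure the distance $\Delta$ between two channels by half the trace norm of
the difference of their Choi states. For a unitary $U$ we write $\Pi_U$ for the
projector onto $(U\otimes1)\ket\Phi$. We will often use the inequality
$\frac12\|J-\Pi_\phi\|_1\leq(1-\bra\phi J\ket\phi)^{1/2}$ \cite{FucGra99}.

For two Choi states define
\begin{equation}
q(J,J')=\int d\psi\,\frac{pp'-\Tr\,\omega\omega'}{p}.
\end{equation}
With $J_j$ the Choi state at time $t_j$, \erf{defs} becomes
\begin{equation}\label{qforms}
\epsilon=\bar E[q(J,J)],\qquad R=\sum_j\bar E[q(J_j,J_{j+1})].
\end{equation}
Both of our inequalities rest on a lower bound for $q$, which we now derive.

Write the eigenvectors of $J$ as $(M_i\otimes1)\ket\Phi$, with eigenvalues
$\lambda_i$ and $\Tr\,M_i\dg M_i=D$, and do the same for $J'$. Then
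$\omega=\sum_i\lambda_iM_i\Pi_\psi M_i\dg$, and
\begin{equation}
pp'-\Tr\,\omega\omega'=\sum_{i,l}\lambda_i\lambda_l'W(M_i,M_l'),\qquad
W(M,M')=\|M\psi\|^2\|M'\psi\|^2-|\bra\psi M\dg M'\ket\psi|^2\geq0.
\end{equation}
We keep only the largest eigenvalue $\lambda$ of $J$, with eigenvector
$\ket\phi=(M\otimes1)\ket\Phi$. Adding a multiple of $M$ to $M'$ does not change
$W$. We may thus replace $M'_l$ by its component $B_l$ orthogonal to $M$, for
which $\Tr\,M\dg B_l=0$ and
$\sum_l\lambda_l'\Tr\,B_l\dg B_l=D(1-\bra\phi J'\ket\phi)$. Using
$\int d\psi\an{X}\an{Y}=(\Tr X\,\Tr Y+\Tr XY)/[D(D+1)]$ gives
\begin{equation}
\int d\psi\,W(M,B_l)
=\frac{D\,\Tr B_l\dg B_l+\Tr M\dg MB_l\dg B_l-\Tr MM\dg B_lB_l\dg}{D(D+1)}
\geq\frac{D-\|M\|^2}{D(D+1)}\Tr B_l\dg B_l .
\end{equation}
Since $J\geq\lambda\Pi_\phi$ we have $\lambda\|M\|^2/D\leq\|J_{\rm c}\|$.
Together with $p\leq D$ this yields
\begin{equation}
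q(J,J')\geq\frac{\lambda-\|J_{\rm c}\|}{D+1}\,(1-\bra\phi J'\ket\phi).
\end{equation}
We call $J$ \emph{regular} if $\lambda\geq15/16$ and $\|J_{\rm c}\|\leq3/4$. As
$D+1\leq3D/2$, for regular $J$ and any $J'$ we have
\begin{equation}\label{key}
1-\bra\phi J'\ket\phi\leq8D\,q(J,J').
\end{equation}

\subsection{The Roughness of a Measured Trajectory}

It is well known that a continuous martingale of finite variation is constant.
Here we turn this idea into a bound which involves only the conditioned states.

Let $\lambda_j$ and $\ket{\phi_j}$ now denote the largest eigenvalue of $J_j$ and
its eigenvector, with $J_0=\Pi_\Phi$. Put
\begin{equation}
m_j=(J_j)_{\rm c}-1/D,\qquad h_j=\|m_j\|_2^2+1-\lambda_j,\qquad
e_j=1-\bra{\phi_j}J_{j+1}\ket{\phi_j},
\end{equation}
and $e_{-1}=0$. Then $h_0=0$, $h_j\leq2$ and $1-\lambda_j\leq e_{j-1}$. Let
$\theta$ be the first $j$ for which $h_j\geq1/16$, or $n$ if there is none. For
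$j<\theta$ the state $J_j$ is regular, so Eqs.~(\ref{qforms}) and (\ref{key})
give
\begin{equation}\label{sume}
\bar E\sum_{j<\theta}e_j\leq8DR.
\end{equation}
The increments of the martingale $m_j$ obey
\begin{equation}
\|m_{j+1}-m_j\|_2\leq\|J_{j+1}-\Pi_{\phi_j}\|_1+\|\Pi_{\phi_j}-J_j\|_1
\leq2\sqrt{e_j}+2\sqrt{e_{j-1}} .
\end{equation}
The increments of a stopped martingale are orthogonal, so
$\bar E\|m_\theta\|_2^2\leq16\bar E\sum_{j<\theta}e_j$. Also
$1-\lambda_\theta\leq e_{\theta-1}$, and $h_n\leq32h_\theta$ by the definition of
$\theta$. Combining these with \erf{sume},
\begin{equation}\label{hn}
\bar E[h_n]\leq32\cdot17\cdot8\,DR=4352\,DR.
\end{equation}

Let $\sqrt{s_i}$ be the Schmidt coefficients of $\ket{\phi_n}$. Replacing them
all by $1/\sqrt D$ gives a state $(U\otimes1)\ket\Phi$ with $U$ unitary. Its
squared distance from $\ket{\phi_n}$ is
\begin{equation}
\sum_i(\sqrt{s_i}-1/\sqrt D)^2\leq D\sum_i(s_i-1/D)^2
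\leq D\,[\|m_n\|_2+2(1-\lambda_n)]^2 .
\end{equation}
It follows that
$\frac12\|J_n-\Pi_U\|_1\leq\sqrt D\,[\|m_n\|_2+3(1-\lambda_n)]\leq\sqrt{10Dh_n}$.
With \erf{hn} we arrive at our first result.

\emph{Result 1. For any measurement process and any grid there is a unitary $U$,
depending on the record but not on the initial state, such that}
\begin{equation}\label{rough}
\bar E\big[\tfrac12\|J_n-\Pi_U\|_1\big]\leq210\,D\sqrt R .
\end{equation}

The constant does not depend on the grid. For a smooth pure trajectory $R$ goes
to zero as the grid is refined, so the evolution must be unitary. Quantum jumps
and quantum diffusion escape this conclusion because their roughness has a
nonzero limit.

\subsection{The Purity of a Monitored System}

We now restrict the apparatus to act on the bath of Sec.~\ref{sec:general}. A
\emph{monitoring} consists of arbitrary measurement operations on the bath and on
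any ancillas, applied at finitely many fixed times, with evolution by \erf{sch}
in between. Each operation may depend on the earlier results and may leave the
bath in any state of finite mean photon number. As in Ref.~\cite{LiHalWis18},
continuous monitoring is regarded as a limit of such schemes. Our bound will not
depend on the number of operations. Let $N(t)$ be the mean photon number of the
monitored bath, averaged over records and initial states.

Let the system and its copy start in $\ket\Phi$, so that records are distributed
according to $\Lambda(r)$. For a given record let $\ket\Xi$ be a purification of
the conditioned state of system, copy, bath and ancillas. Its photon number $N_r$
satisfies $\bar E[N_r]=N$. We define a classical noise by the conditional mean
field,
\begin{equation}\label{meanfield}
u(t)=\bra\Xi A(t)\ket\Xi,\qquad \bar E|u(t)|^2\leq G^2N(t).
\end{equation}
With $U(t)$ from \erf{classical}, we follow the fidelity $F=\Tr[\Pi_UJ]$, which
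starts at one.

An operation on the bath leaves $U$ unchanged. It also leaves $J$ unchanged when
averaged over its result. Thus it does not change the conditional mean of $F$.
Between operations, the Hamiltonian and the mean field cancel from $\dot F$,
leaving
\begin{equation}
\dot F=2{\rm Re}\,\bra\Xi Z\,\delta A\dg\ket\Xi,\qquad
Z=[\Pi_U,L],\qquad \delta A=A-u.
\end{equation}
Writing $Z=\Pi_UL(1-\Pi_U)-(1-\Pi_U)L\Pi_U$ shows that $\|Z\|\leq\|L\|_2/\sqrt D$.

Because $\an{\delta A\dg}=0$ we may subtract any number from $Z$. Let $\lambda$
and $\ket\phi$ be the largest eigenvalue of $J$ and its eigenvector, and let
$\Pi_\perp=1-\Pi_\phi$. Then
\begin{equation}
Z-\bra\phi Z\ket\phi=\Pi_\perp(Z-\bra\phi Z\ket\phi)+\Pi_\phi Z\Pi_\perp .
\end{equation}
Now $\|\Pi_\perp\Xi\|^2=1-\lambda$, and both $\|\delta A\,\Xi\|$ and
$\|\delta A\dg\Xi\|$ are at most $G\sqrt{N_r+1}$. We apply the Cauchy-Schwarz
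inequality, with $\delta A\dg$ acting to the right in the first term and to the
left in the second. This gives
\begin{equation}\label{Fdot}
|\dot F|\leq6G\|L\|_2\sqrt{(1-\lambda)(N_r+1)/D}.
\end{equation}

Let $\theta$ be the first time at which $F\leq15/16$, or $t$ if that is earlier.
Before $\theta$ we have $\lambda\geq F>15/16$ and
$\|J_{\rm c}\|\leq1/D+\sqrt{1-F}\leq3/4$. Thus $J$ is regular, and \erf{key}
gives $1-\lambda\leq8Dq(J,J)$. Whether an operation is reached before stopping is
fixed by the earlier results, so the jumps of the stopped fidelity still have
zero mean. Integrating \erf{Fdot} and using the Cauchy-Schwarz inequality for
$\bar E$,
\begin{equation}
\bar E[1-F(\theta)]\leq6\sqrt8\,G\|L\|_2\int_0^t\sqrt{\epsilon(s)[N(s)+1]}\,ds .
\end{equation}
For every record $1-F(t)\leq16[1-F(\theta)]$. Finally, the Choi states of
$\tilde\cE_t$ and $\cC_t$ are $\bar E[J]$ and $\bar E[\Pi_U]$, so
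$\Delta(\tilde\cE_t,\cC_t)^2\leq\bar E[1-F(t)]$. This proves our second result.

\emph{Result 2. For any monitoring of the bath there is a classical noise,
with $E|u(t)|^2\leq G^2N(t)$, such that for all $t$}
\begin{equation}\label{purity}
\Delta(\tilde\cE_t,\cC_t)^2\leq272\,G\|L\|_2\int_0^t
\sqrt{\epsilon(s)[N(s)+1]}\,ds .
\end{equation}

The mechanism is that of the quantum Zeno effect \cite{MisSud77}, and of the
unitary dynamics produced by rapidly replaced ancillas \cite{Lay16}. The
difference is that \erf{purity} assumes nothing about how, or how often, the bath
is measured.

\subsection{The Existence of Pure Trajectories}

We say that the system has \emph{pure monitored trajectories} on $[0,T]$ if there
is a sequence of monitorings for which $\int_0^T\epsilon\,dt\to0$ and
$\tilde\cE_t\to\cE_t$ for every $t$, while $\int_0^TN\,dt$ stays bounded. By
\erf{growth}, the last condition is automatic for detectors which add no photons
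to the bath, such as the absorbing detectors of Ref.~\cite{GamWis03a}.

Suppose that such a sequence exists. By \erf{purity}, $\cE_t$ is the limit of a
sequence of classical noise dynamics with $E\int|u|^2dt$ bounded by some constant
$b$. We must check that the limit is itself of this form. Consider the pairs of
functions $(\int_0^tu\,ds,\,U(t))$ with $\int|u|^2dt\leq b'$. They are uniformly
bounded and equicontinuous. They also form a closed set in the uniform norm,
since one can take a weakly convergent subsequence of the $u$ and pass to the
limit in the integral equation for $U$. This set is therefore compact, and it has
probability at least $1-b/b'$ for every member of the sequence. By Prokhorov's
theorem \cite{Bil99} a subsequence of the distributions converges. The limit is
carried by the union of these compact sets, and has $E\int|u|^2dt\leq b$ by lower
semicontinuity. Since $U\rho U\dg$ is bounded and continuous in $U$, the limiting
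noise gives $\cC_t=\cE_t$.

Conversely, suppose that $\cE_t=\cC_t$ for some noise $u$. The observer draws $u$
at random and computes its average $u_j$ over each step $[t_j,t_j+\delta]$. At
time $t_j$ the bath is discarded and replaced by the coherent state with
amplitudes $u_jf_k^*(t_j)/G^2$. This has photon number $|u_j|^2/G^2$, so by
\erf{growth} $\int N\,dt$ is bounded as $\delta\to0$. It is equivalent to a
vacuum bath together with the classical field
$u_\delta(t)=u_j\alpha(t-t_j)/G^2$.

In this displaced picture the vacuum component of $\ket\Psi$ obeys the equation
for $U$ with field $u_\delta$, apart from a source term
$-L\dg\bra0A\ket\Psi$. By Eqs.~(\ref{Abound}) and (\ref{growth}) the source has
norm at most $G^2\|L\|^2(t-t_j)$. Over one step the vacuum Kraus operator is thus
within $O(\delta^2)$ of the unitary, and the other Kraus operators have total
weight $O(\delta^2)$, uniformly in $u$. Summing over the steps, the conditioned
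map is within $O(\delta)$ of the unitary generated by $u_\delta$. Hence
$\epsilon=O(\delta)$. This unitary differs from that generated by $u$ by at most
$2\|L\|\int|u-u_\delta|dt$, whose mean tends to zero because $\alpha$ is
continuous. Hence $\tilde\cE_t\to\cE_t$, and we have shown the following.

\emph{Result 3. The system has pure monitored trajectories on $[0,T]$ if and only
if its reduced dynamics on $[0,T]$ is that of a classical noise,
\erf{classical}.}

This covers diffusive, jump-like and all other trajectories alike.

\section{Simple applications}
\label{sec:simple}

In this section we show that the usual dissipative models fail the criterion of
Result 3, and that the dependence of \erf{purity} on the photon number is the
correct one.

\subsection{Dissipative Baths}

Classical noise leaves the maximally mixed state unchanged. Therefore
\begin{equation}
\nu(t)\equiv\tfrac12\|\cE_t[1/D]-1/D\|_1\leq\Delta(\cE_t,\cC_t),
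\end{equation}
and \erf{purity} implies that every monitoring obeys
\begin{equation}\label{tradeoff}
\Delta(\tilde\cE_t,\cE_t)+\Big[272\,G\|L\|_2\int_0^t\sqrt{\epsilon(N+1)}\,ds
\Big]^{1/2}\geq\nu(t).
\end{equation}
The first term is the disturbance of the reduced dynamics. Whenever $\nu(t)>0$
the observer must accept disturbance, impurity, or a large photon number.

To evaluate $\nu$ we move to the interaction picture of $H$, which does not
change it. Expanding in the coupling,
\begin{equation}\label{second}
\cE_t[1]-1=\int_0^tdt_1\int_0^{t_1}dt_2\,
\big\{\alpha(t_1-t_2)[L(t_2),L\dg(t_1)]+{\rm H.c.}\big\}+O(t^4).
\end{equation}
This equals $G^2t^2[L,L\dg]+o(t^2)$. Thus if $[L,L\dg]\neq0$, as for any lowering
operator, pure monitored trajectories exist on no interval $[0,T]$. This holds
for every $H$ and for every bath of Sec.~\ref{sec:general}, however weak the
coupling and however short the memory.

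The other standard case, which includes the spin-boson model, has $L=L\dg$ and a
constant $H$ with $[H,L]\neq0$. Here the $\Omega_k$ are the positive bath
frequencies. Assume that $\kappa=\sum_k|g_k|^2\Omega_k$ is finite, so that
${\rm Im}\,\alpha(\tau)=-\kappa\tau+o(\tau)$. If $\alpha$ were replaced by its
real part, Wick's theorem would turn every order of the expansion into nested
commutators acting on the identity, which vanish. The term of order $2j$ is
therefore bounded by
\begin{equation}
(2j-1)!!\;j\,G^{2j-2}\,\frac{(2\|L\|t)^{2j}}{(2j)!}\,
\sup_{\tau\leq t}|{\rm Im}\,\alpha(\tau)| ,
\end{equation}
and the terms with $j\geq2$ sum to $O(t^5)$. Substituting
$[L(t_2),L(t_1)]=i(t_1-t_2)[L,[H,L]]+O(t^2)$ into \erf{second} then gives
\begin{equation}
\cE_t[1]-1=\frac{\kappa t^4}{6}[L,[H,L]]+o(t^4).
\end{equation}
The double commutator is nonzero, because its trace with $H$ is
$-\|[H,L]\|_2^2$. So here too there are no pure monitored trajectories.

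\subsection{A Two Level Atom}

Now take the example of Ref.~\cite{GamWis03a}, a two level atom coupled
resonantly to one mode. Then $H=0$, $L=\sigma$ is the lowering operator, and
$A=ga$ with $g>0$. The excited amplitude decays as $\cos gt$, so
$\nu(t)=\frac12\sin^2gt$. For $gT<\pi/2$ the reduced state obeys
\begin{equation}\label{me}
\dot\rho_{\rm red}=\Gamma(t){\cal D}\rho_{\rm red},\qquad
{\cal D}\rho=\sigma\rho\sigma\dg-\tfrac12\{\sigma\dg\sigma,\rho\},\qquad
\Gamma(t)=2g\tan gt\geq0.
\end{equation}
This dynamics is divisible, so no argument based on revivals applies to it.
Nevertheless, suppose a monitoring keeps $\epsilon\leq\epsilon_0$ and
$N\leq N_0$, with a disturbance at time $T$ of at most $\nu(T)/2$. Then
\erf{tradeoff} requires
\begin{equation}\label{product}
\epsilon_0(N_0+1)\geq\left(\frac{\sin^4gT}{4352\,gT}\right)^2 .
\end{equation}

We now construct monitorings for which the impurity and the disturbance go to
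zero while $\epsilon_0(N_0+1)$ stays bounded. We use the amplification of a
coupling by alternate squeezing, due to Arenz {\it et al.} \cite{Are20}. Let $S$
be the squeeze operator with $S\dg aS=a\cosh\xi+a\dg\sinh\xi$. Each step, of
length $\delta$, starts at a time $t_j$ with the mode in the vacuum. The observer
applies $S$, $S^{-2}$, $S^2$ and $S^{-1}$ at times $0$, $\delta/4$, $3\delta/4$
and $\delta$ into the step, and then counts and absorbs the photons. The unitary
preceding the count is
\begin{equation}
e^{X_+\delta/4}e^{X_-\delta/2}e^{X_+\delta/4},\qquad
X_\pm=g\cosh\xi\,(\sigma a\dg-\sigma\dg a)\pm g\sinh\xi\,(\sigma a-\sigma\dg a\dg).
\end{equation}
Put $\beta=g\delta\cosh\xi$. As the product is symmetric, it agrees to second
order with $\exp[\beta(\sigma a\dg-\sigma\dg a)]$. The higher orders are
controlled as in \erf{dyson}, so
\begin{equation}
\ket\psi\ket0\to(1-\tfrac12\beta^2\sigma\dg\sigma)\ket\psi\ket0
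+\beta\sigma\ket\psi\ket1+O(\beta^3).
\end{equation}
On average the step therefore maps $\rho$ to
$\rho+\beta^2{\cal D}\rho+O(\beta^3)$.

We choose $\xi$ so that $\beta^2=\max\{\Gamma(t_j)\delta,\,g^2\delta^2\}$. Each
step then reproduces \erf{me} with an error $O(\delta^{3/2})$, and the total
disturbance is $O(\delta^{1/2})$. The atom is pure after each count. During a
step the combined state is within $O(\beta)$ of a product state, so
$\epsilon_0=O(\beta^2)=O(\delta)$. The photon number satisfies
$N_0+1=O(\cosh^2\xi)=O(1/\delta)$.

Thus the inverse relation between impurity and photon number in \erf{product} is
optimal. In particular, the bound on the photon number cannot be dropped from
Result 3.

\section{The interpretation of the position non-Markovian SSE}
\label{sec:hidden}

The scheme just described shows that unlimited squeezing can produce pure
trajectories. They are jump trajectories, however, and not solutions of a
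non-Markovian SSE. In this section we show that the latter are out of reach even
with unlimited resources. We take $K$ to be finite, as in Ref.~\cite{GamWis03a},
and return to the continuum at the end.

\subsection{The Hidden Variable Trajectories}

Let $x=\{x_k\}$ be the eigenvalues of the positions $(a_k+a_k\dg)/\sqrt2$, and
let $\Psi(x,t)=\an{x|\Psi(t)}$, which is a vector in the system space.
Equation~(\ref{sch}) becomes
\begin{equation}\label{xrep}
\partial_t\Psi=\Big[-iH+\sum_k\frac{x_k}{\sqrt2}(f_k^*L-f_kL\dg)
-\sum_k\hat v_k\partial_k\Big]\Psi,\qquad
\hat v_k(t)=\frac{f_k^*L+f_kL\dg}{\sqrt2},
\end{equation}
where $\partial_k=\partial/\partial x_k$ and the $\hat v_k$ are the velocity
operators of Ref.~\cite{GamWis03a}. The density $P=\|\Psi(x,t)\|^2$ obeys
\begin{equation}\label{cont}
\partial_tP=-\sum_k\partial_k(Pv_k),\qquad v_k(x,t)=\Psi\dg\hat v_k\Psi/P .
\end{equation}
The trajectories are defined by
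\begin{equation}\label{SSE}
\dot x_k=v_k(x(t),t),\qquad
\ket{\psi(t)}=\Psi(x(t),t)/\sqrt{P(x(t),t)},
\end{equation}
with $x(0)$ drawn from $\Lambda(x)=\pi^{-K/2}\exp(-\sum_kx_k^2)$. The time
derivative of $\ket{\psi(t)}$ is the nonlinear position SSE \cite{GamWis03a},
with noise $z(t,s)=\sqrt2\sum_kf_k(s)x_k(t)$. We work with \erf{SSE} directly, so
that no ansatz is needed for the functional derivatives.

Other Gaussian unravelings correspond to other $f_k$ with the same $\alpha$ and a
different $\gamma(s,s')=\sum_kf_k(s)f_k(s')$. Replacing each mode by two, with
couplings $g_ke^{-i\Omega_kt}(1,i)/\sqrt2$, gives $\gamma=0$, which is the
coherent unraveling. Replacing each symmetric pair of modes $\pm\Omega_k$ by two
with couplings $\sqrt2|g_k|(\cos\Omega_kt,\sin\Omega_kt)$ gives $\gamma=\alpha$,
which is the quadrature unraveling. We assume only that the $f_k$ are analytic.

We first show that the trajectories exist for all time and have a finite mean
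square speed. The treatment of the nodes of $\Psi$ follows the standard argument
for Bohmian mechanics \cite{Ber95,TeuTum05}. By \erf{dyson} all moments of the
photon number are finite, so $\Psi$ is smooth in $x$ and continuously
differentiable in $t$. Where $P>0$ define
\begin{equation}
\zeta(x,t)=\Big\|\Big(\partial_t+\sum_kv_k\partial_k\Big)\Psi\Big\|\Big/\sqrt P .
\end{equation}
Along a trajectory, $\zeta$ bounds both $\|\dot\psi\|$ and $|d\ln\sqrt P/dt|$.
Now
$\sum_kv_k\partial_k=\sum_k(\an Lf_k^*+\an{L\dg}f_k)(a_k-a_k\dg)/2$, where the
conditional mean $\an L$ is at most $\|L\|$ in modulus. Thus
Eqs.~(\ref{sch}), (\ref{Abound}) and (\ref{growth}) give
\begin{equation}\label{speed}
\int\zeta^2P\,dx\leq c^2,\qquad
c=\sup_t\|H(t)\|+4G\|L\|\sqrt{1+G^2\|L\|^2T^2}.
\end{equation}

The velocity field is bounded, and smooth where $P>0$. Hence \erf{SSE} has a
unique solution, which can end only by reaching a node. By \erf{cont} the
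trajectories which survive until time $t$ have density $P(x,t)$ on the set that
they reach. The mean of $\int\zeta\,dt$ over the life of a trajectory is
therefore at most $cT$. Reaching a node would make this integral infinite, so it
has probability zero. Consequently $x(t)$ has density $P(x,t)$ at all times.

It follows from \erf{speed} that
$E[1-|\an{\psi(s)|\psi(t)}|^2]\leq E\|\psi(t)-\psi(s)\|^2\leq c^2(t-s)^2$. On a
grid of $n$ equal steps the roughness of the SSE thus satisfies
\begin{equation}\label{smooth}
R\leq c^2t^2/n .
\end{equation}

\subsection{The Orthodox Interpretation}

When $\nu(t)>0$, Eqs.~(\ref{rough}) and (\ref{smooth}) are already in conflict
for large $n$. To cover all cases, including pure dephasing, we need a finer test
of whether an ensemble is produced by random unitaries.

We may take $\Tr L=0$. A multiple of the identity in $L$ only displaces the bath
deterministically, and removing this displacement adds a deterministic term to
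$H(t)$ without changing $\ket{\psi(t)}$, apart from a phase. The $\hat v_k$ are
then traceless. Suppose that they do not all vanish identically. Then for some
integer $\ell\geq1$,
\begin{equation}\label{leading}
\hat v_k(t)=t^{\ell-1}[w_k+o(1)]\qquad(t\to0),
\end{equation}
where the $w_k$ are real combinations of $L+L\dg$ and $i(L-L\dg)$, not all zero.

Choose a two-dimensional subspace spanned by eigenvectors of some $w_k$ with
different eigenvalues. On its Bloch sphere
$\an{w_k}=\eta_k+{\bf b}_k\cdot{\bf n}$, where the vectors ${\bf b}_k$ lie in a
plane and are not all zero. Let ${\bf n}_1$ be a unit vector along a nonzero
${\bf b}_k$, and ${\bf n}_2$ a unit normal to the plane. We consider the initial
states ${\bf n}={\bf n}_1\cos\chi+{\bf n}_2\sin\chi$, and the observable $Y$, with
$\|Y\|=1$, which is the Pauli operator along ${\bf n}_1$ on this subspace.
Initially
\begin{equation}\label{circle}
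\an Y=\cos\chi,\qquad\an{w_k}=\eta_k+({\bf b}_k\cdot{\bf n}_1)\cos\chi .
\end{equation}
With $\an Y_t$ the mean of $Y$ in the conditioned state at time $t$, our test
quantity is
\begin{equation}
Q(t)=\frac1\pi\int_0^{2\pi}E[\an Y_t^2]\cos4\chi\,d\chi .
\end{equation}
A polynomial of degree three or less in the initial state $\Pi_\psi$ contributes
nothing to $Q$.

We will use the fact that, for a positive operator $\omega$ of trace $p$ and any
state $\rho$,
\begin{equation}\label{five}
|(\Tr\,Y\omega)^2/p-(\Tr\,Y\rho)^2|\leq5\|\omega-\rho\|_1 .
\end{equation}
Indeed, with $y_1=\Tr\,Y\omega/p$ and $y_2=\Tr\,Y\rho$, both in $[-1,1]$, the left
side is at most $2p|y_1-y_2|+|p-1|\leq2|py_1-y_2|+3|p-1|$.

Consider first a measurement process, for which
$E[\an Y_t^2]=\bar E[(\Tr\,Y\omega)^2/p]$. By \erf{omega},
$\|\omega-U\Pi_\psi U\dg\|_1\leq D\|J_n-\Pi_U\|_1$. So by Eqs.~(\ref{rough}) and
(\ref{five}), $E[\an Y_t^2]$ is within $2100D^2\sqrt R$ of
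$\bar E[(\Tr\,YU\Pi_\psi U\dg)^2]$, which is quadratic in $\Pi_\psi$. Every
measurement process therefore obeys
\begin{equation}\label{test}
|Q(t)|\leq2700\,D^2\sqrt R .
\end{equation}
Both $Q$ and $R$ are averages of bounded continuous functions of the conditioned
state at one or two times. Hence \erf{test} also holds for any limit in
distribution of measurement processes.

Now consider the SSE. The linear state $\bar\psi(x,t)=\Psi(x,t)/\sqrt{\Lambda(x)}$
is linear in $\ket\psi$. Put $\|\bar\psi\|^2=1+y$. Since $x(t)$ has density
$\Lambda(x)(1+y)$,
\begin{equation}\label{split}
E[\an Y_t^2]=\int\Lambda\,\frac{(\bar\psi\dg Y\bar\psi)^2}{1+y}\,dx
=\int\Lambda\,(\bar\psi\dg Y\bar\psi)^2(1-y)\,dx
+\int\Lambda\,\frac{(\bar\psi\dg Y\bar\psi)^2}{1+y}\,y^2\,dx .
\end{equation}
The first term on the right is cubic in $\Pi_\psi$, so only the second
contributes to $Q$.

To evaluate it we use Gaussian hypercontractivity \cite{Jan97}. This states that
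for a polynomial of degree $j$ in any number of Gaussian variables, and
$\mu\geq2$, the $L^\mu$ norm is at most $(\mu-1)^{j/2}$ times the $L^2$ norm. The
$j$th Dyson term of $\bar\psi$ is such a polynomial, and on these functions
$\partial_k$ acts as $\sqrt2a_k$. By \erf{dyson}, as $t\to0$ we thus have
$\bar\psi\to\psi$ and $\partial_k\bar\psi\to0$ in every $L^\mu(\Lambda)$ with
$\mu<\infty$, uniformly in $\psi$. Equation~(\ref{cont}) reads
\begin{equation}
\partial_ty=\sum_k(2x_k-\partial_k)(\bar\psi\dg\hat v_k\bar\psi),
\end{equation}
so by \erf{leading}, $y/t^\ell\to(2/\ell)\sum_kx_k\an{w_k}$ in the same sense. By
\erf{five}, the factor multiplying $y^2$ in \erf{split} likewise tends to
$\an Y^2$. The $x_k$ are independent with variance $1/2$, so the second term of
\erf{split} is $t^{2\ell}[(2/\ell^2)\an Y^2\sum_k\an{w_k}^2+o(1)]$. Inserting
\erf{circle},
\begin{equation}\label{Qsse}
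Q(t)=\frac{t^{2\ell}}{4\ell^2}\Big[\sum_k({\bf b}_k\cdot{\bf n}_1)^2+o(1)\Big].
\end{equation}
This is nonzero for all sufficiently small $t>0$. Fixing such a $t$ and taking
$n$ large in \erf{smooth}, we see that the SSE violates \erf{test}.

It remains to consider the case in which all the $\hat v_k$ vanish. Then $x$ is
constant, and \erf{xrep} is a \sch equation with the classical noise
$u=\sum_kf_kx_k/\sqrt2$. An apparatus can draw $x$ at random and apply this field.
We have therefore proved the following.

\emph{Result 4. The trajectories (\ref{SSE}) exist for all time with probability
one. If every velocity operator $\hat v_k(t)$ is a multiple of the identity at
all times, they solve a \sch equation with classical noise and are the conditioned
states of a measurement process. In every other case, and on every interval
$[0,T]$, no measurement process and no limit of such processes reproduces their
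two-time distributions for all initial states.}

Note that we have not required the apparatus to record $x$ or $z$. Only the
states are compared.

The condition is easy to check. Let $L$ be traceless and nonzero. For the
position unraveling it requires $\Omega_k=0$ and $g_k^*L=-g_kL\dg$ for every
coupled mode, so a single detuned mode is enough to exclude an orthodox
interpretation. For the quadrature unraveling it requires $L=-L\dg$. For the
coherent unraveling it can never be met. For $L=L\dg$ it is equivalent to
$\alpha+\gamma^*=0$, which is the sufficient condition of Ref.~\cite{Meg20}
without its white noise term. In the present setting that condition is thus also
necessary.

Finally, suppose that a continuum of modes is treated as a limit in distribution
of the SSEs truncated to finite $K$. The constant $c$ does not grow with $K$. The
error in \erf{Qsse} is also uniform in $K$, provided that \erf{leading} holds in
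the norm $(\sum_k\|\cdot\|^2)^{1/2}$, because the modes enter only through
$\sum_k\hat v_kx_k$ and $\sum_k\hat v_k\partial_k$. The violation of \erf{test}
then persists in the limit. The proviso holds, with $\ell=1$, whenever some
$\hat v_k(0)\neq0$. In particular it holds for the coherent unraveling of every
bath with a continuous correlation function. For these baths and
finite-dimensional systems, this answers in the negative the question left open in
Ref.~\cite{KroStr12}.

\section{Discussion and conclusion}

In this paper we have shown that the position non-Markovian SSE has well defined
hidden variable trajectories at all times, and that no orthodox measurement
produces them unless they are driven by classical noise. The same holds for the
coherent and quadrature unravelings. This turns the conclusion of
Ref.~\cite{GamWis03a} into a theorem about all measurements, and identifies its
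exceptions. The obstacle is the smoothness of the trajectories. A process which
gains information about the system must make the conditioned state rough, and a
bath with a continuous correlation function gives the SSE a finite speed.

We have also shown that looking for other unravelings does not help. With a
bounded photon number, monitoring the bath can give pure trajectories with the
correct average only if that average could have come from classical noise. This
excludes spontaneous emission and the spin-boson model, even when the dynamics is
divisible. There is no conflict with Markovian theory, since $G$ and $c$ diverge
in the white noise limit and Eqs.~(\ref{purity}) and (\ref{smooth}) then impose
no restriction.

Our results have some limitations. The numerical constants are crude, the system
must be finite-dimensional, and baths with both a white and a coloured component
are not covered. Also, excluding the orthodox interpretation does not single out
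the de Broglie-Bohm velocity among other hidden variable dynamics. Within these
limits we conclude that, apart from the case of classical noise, a non-Markovian
SSE can describe a single system continuously in time only in a theory which goes
beyond orthodox measurement.

\end{document}
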